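\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A single threshold for the noise-induced transition\\ in the Lorenz system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Lorenz system with white noise added to its third equation. Coti Zelati and Hairer proved that for $\rho<1$ it has one ergodic invariant measure at weak noise and two at strong noise, and they expected these regimes to meet at a single threshold. We prove this for all $\sigma,\beta>0$ and all $\rho\le1$, and we show that uniqueness still holds at the threshold. They also expected two ergodic measures at every noise strength when $\rho>1$. We show that this holds exactly when $\rho$ exceeds a constant $\rho_c$, which is strictly larger than $1$.
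\end{abstract}

\tableofcontents

\section{Introduction}

Adding a white noise $\xi$ to the third equation of the Lorenz system \cite{Lor63} gives
\begin{equation}\label{e:Lorenz}
\dot X=\sigma(Y-X)\;,\qquad \dot Y=X(\rho-Z)-Y\;,\qquad \dot Z=-\beta Z+XY+\hat\alpha\,\xi\;,
\end{equation}
with $\sigma,\beta,\hat\alpha>0$ and $\rho\in\R$. On the invariant axis $H=\{X=Y=0\}$ this is an Ornstein--Uhlenbeck process, whose Gaussian invariant measure we call $\nu_0$. Coti Zelati and Hairer \cite{CZH21} showed that there is at most one further ergodic invariant measure $\nu_\star$. For $\rho<1$ they found $0<\alpha_\star\le\alpha^\star<\infty$ such that $\nu_\star$ is absent for $\hat\alpha<\alpha_\star$ and present for $\hat\alpha>\alpha^\star$. Their proof rests on the limits of a Lyapunov exponent as $\hat\alpha\to0$ and $\hat\alpha\to\infty$, so it does not decide what happens in between.

Two expectations are recorded in \cite[Rem.~1.2]{CZH21}: that one can take $\alpha_\star=\alpha^\star$ when $\rho<1$, and that $\nu_\star$ exists for every $\hat\alpha>0$ when $\rho>1$. We prove the first and disprove the second. Both answers come from the following description of the phase diagram.

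\begin{theorem}\label{theo:main}
For any $\sigma,\beta>0$ there is a continuous function $\rho_\star\colon(0,\infty)\to\R$ such that $\nu_0$ is the only invariant measure of \eqref{e:Lorenz} if $\rho\le\rho_\star(\hat\alpha)$, while there are exactly two ergodic invariant measures if $\rho>\rho_\star(\hat\alpha)$. There is $\alpha_1>0$ such that
\[
\rho_\star(0+)=\rho_\star(\alpha_1)=1\;,\qquad 1<\rho_\star<1+\frac{(1+\sigma)^2}{2\sigma}\quad\text{on }(0,\alpha_1)\;,
\]
and $\rho_\star$ decreases strictly to $-\infty$ on $[\alpha_1,\infty)$. In particular, with $\rho_c=\max\rho_\star>1$:
\begin{enumerate}
\item For every $\rho\le1$ there is $\alpha_\star\in(0,\infty)$ such that $\nu_\star$ exists if and only if $\hat\alpha>\alpha_\star$.
\item For $1<\rho<\rho_c$, the measure $\nu_\star$ exists for small and for large $\hat\alpha$, but not on some interval of intermediate values.
\item The measure $\nu_\star$ exists for all $\hat\alpha>0$ if and only if $\rho>\rho_c$.
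\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems~\ref{theo:CZH} and~\ref{theo:critical} and by \eqref{e:lambda}, $\nu_\star$ exists if and only if $\Lambda(m,s)>1$. Here $\Lambda$ is the Lyapunov exponent of \eqref{e:osc}, $m=1+4\sigma(\rho-1)/(1+\sigma)^2$, and $s$ is proportional to $\hat\alpha$. By Corollary~\ref{cor:limits} and Theorem~\ref{theo:mono}, $\Lambda$ is continuous and increases strictly from $0$ to $\infty$ as a function of $m$. The equation $\Lambda(m_\star(s),s)=1$ therefore defines a continuous function $m_\star$, and hence $\rho_\star$. Corollary~\ref{cor:limits} gives $m_\star(0+)=1$, and Theorem~\ref{theo:cross} gives $m_\star<3$.

Fix $m\le1$. Since $\Lambda\to\infty$ as $s\to\infty$, the function $s\mapsto\Lambda(m,s)-1$ has exactly one zero $s_\star(m)>0$, and is negative before it and positive after it. This follows from Theorem~\ref{theo:mono} if $m\le0$ and from Theorem~\ref{theo:cross} if $0<m\le1$. Strict monotonicity of $\Lambda$ in $m$ shows that $s_\star$ is strictly decreasing. Thus $m_\star>1$ on $(0,s_\star(1))$, while on $[s_\star(1),\infty)$ the function $m_\star$ is the inverse of $s_\star$.
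\end{proof}

\begin{remark}
We do not prove that $\rho_\star$ is unimodal on $(0,\alpha_1)$. For $1<\rho\le\rho_c$, it therefore remains open whether the values of $\hat\alpha$ with a unique invariant measure form a single interval. For $\sigma=10$ the theorem gives $\rho_c<7.05$, so at the classical value $\rho=28$ there are two ergodic measures for every $\hat\alpha>0$.
\end{remark}

\begin{remark}
Several later works return to \eqref{e:Lorenz}. F\"oldes and Stacy \cite{FS24} place it in a general theory of extinction, Bena\"im, Hahn and Tough \cite{BHT26} prove convergence in law when the transverse exponent is non-zero, and Liu and Sun \cite{LS25} study synchronisation. Hairer and Stacy \cite{HS26} recover the large noise limit of the exponent from a general theorem on slow--fast systems. To our knowledge, the two questions above and the case of a vanishing exponent had remained open. As a by-product, Corollary~\ref{cor:limits} gives the next term at large noise, which settles the question of the optimal error exponent in \cite[Rem.~5.3]{CZH21}.
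\end{remark}

\begin{remark}
The linear problem \eqref{e:osc} is an oscillator with an Ornstein--Uhlenbeck frequency. Mallick and Peyneau \cite{MP06} studied its phase diagram by approximation schemes. For white noise the exponent is explicit \cite{Hal65}, and stabilisation by noise of intermediate strength is known in that case \cite{MM04}. We read \eqref{e:osc} as a random Schr\"odinger equation and borrow three classical tools: the complex exponent of Johnson and Moser \cite{JM82} and Kotani \cite{Kot84}, the Fourier transform of the Riccati variable \cite{FL60,Hal65}, and the Feynman--Kac formula for the density of states \cite{CL90,PF92}.
\end{remark}

Section~\ref{sec:notation} fixes notation and quotes what we need from \cite{CZH21}, and Section~\ref{sec:critical} rules out $\nu_\star$ when the transverse exponent vanishes. In Section~\ref{sec:formula} we write $\Lambda$ as an average over Brownian bridges. Section~\ref{sec:mono} derives two monotonicity properties from the reversibility of the noise, which settles the case $m\le0$. For $m>0$ the exponent is not monotone in the noise strength. In Section~\ref{sec:cross} we split it into a part that is convex in $\log s$ and an explicit remainder, and deduce that it crosses each level above $\sqrt m$ only once. The appendix collects the elementary bounds used there.

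\section{Notations}\label{sec:notation}

Set $\chi=2/(1+\sigma)$ and
\[
\gamma=\chi\beta\;,\qquad m=1+\chi^2\sigma(\rho-1)\;,\qquad s=\frac{\chi^2\sigma\hat\alpha}{\sqrt{2\beta}}\;,\qquad \alpha=s\sqrt{2\gamma}\;.
\]
In \cite[Sec.~2]{CZH21}, time is rescaled and $\R^3\setminus H$ is given coordinates $(r,\theta,z)\in\R\times S^1\times\R$. The quantity $\e^r$ is comparable to the distance from $H$, and $z$ is an affine function of $Z$. The generator becomes $\CL=\CL_1-Q\,\partial_z$, where $Q$ is smooth with $|Q|\le C\e^{2r}$, and
\[
\CL_1=\CL_0+F\partial_r\;,\qquad
\CL_0=(1-z\sin^2\theta)\partial_\theta-\gamma(z-1-m)\partial_z+\frac{\alpha^2}2\partial_z^2\;,\qquad F=-1+\frac z2\sin2\theta\;.
\]
The following statement collects Theorems~3.1 and~4.1, Proposition~3.3 and Lemma~4.2 of \cite{CZH21}, together with the bound on the Lyapunov function $V_1$ in Section~4.2 there.

\begin{theorem}[\cite{CZH21}]\label{theo:CZH}
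The diffusion generated by $\CL_0$ is strong Feller and topologically irreducible, with a unique invariant probability measure $\mu_\alpha$. Set $\lambda_\alpha=\mu_\alpha(F)$.
\begin{enumerate}
\item There is at most one invariant probability measure $\nu_\star$ of \eqref{e:Lorenz} on $\R^3\setminus H$. If it exists, it has full support and integrates $\e^{cz^2}$ for some $c>0$.
\item It exists if $\lambda_\alpha>0$, and it does not exist if $\lambda_\alpha<0$.
\item The equation $\CL_0g=\lambda_\alpha-F$ has a smooth solution with $|g|+|\partial_zg|\le C_\eps\e^{\eps z^2}$ for every $\eps>0$.
\end{enumerate}
\end{theorem}

Let $(\zeta_t)_{t\in\R}$ be the stationary centred Gaussian process with covariance $\e^{-\gamma|t|}$. Write $\Lambda(m,s,\gamma)$ for the top Lyapunov exponent of
\begin{equation}\label{e:osc}
\ddot\psi=V\psi\;,\qquad V_t=m+s\zeta_t\;,
\end{equation}
omitting $\gamma$ when it is fixed. Under the dynamics $\CL_1$ with $z=1+V$, the function $\psi=\e^{t+r}\sin\theta$ solves \eqref{e:osc}, and $\dot\psi=\e^{t+r}\cos\theta$. The ergodic theorem and a rescaling of time give
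\begin{equation}\label{e:lambda}
\lambda_\alpha=\Lambda(m,s,\gamma)-1\;,\qquad \Lambda(c^2m,c^2s,c\gamma)=c\,\Lambda(m,s,\gamma)\quad(c>0)\;.
\end{equation}

From Section~\ref{sec:formula} on, only \eqref{e:osc} is used, and the letter $z$ denotes a complex variable. We set $a=s^2/2$. We let $(b_t)_{t\in[0,1]}$ be $\sqrt2$ times a standard Brownian bridge, with range $\Delta=\max b-\min b$, and define
\[
q(x)=\int_0^1\!\!\int_0^1\e^{-x|b_t-b_{t'}|}\,\dd t\,\dd t'\;,\qquad \Psi(T)=aT^2q(\gamma\sqrt T)\;.
\]
Fractional powers are principal branches. The variable $\Delta$ has Gaussian tails, and $\E\Delta^2=\pi^2/3$, see \cite{Fel51}.

\section{The critical case}\label{sec:critical}

When $\lambda_\alpha=0$, the coordinate $r$ behaves near $H$ like a centred random walk, and this should prevent positive recurrence. Baxendale \cite{Bax91} established this mechanism for two-point motions; see \cite{NS20} for a different approach to critical cases.

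\begin{theorem}\label{theo:critical}
If $\lambda_\alpha=0$, then \eqref{e:Lorenz} has no invariant probability measure on $\R^3\setminus H$.
\end{theorem}

\begin{proof}
Suppose that $\nu_\star$ exists. Take $W=\e^{\eps z^2}$ with $\eps>0$ so small that $\nu_\star(W^3)<\infty$ and
\[
\CL_0W\le-c(1+z^2)W+C\mathbf 1_{|z|\le M}
\]
for some $c,C,M>0$. Let $g$ be as in Theorem~\ref{theo:CZH}, so that $\CL_1(r+g)=0$ and $|g|+|\partial_zg|\le CW^{1/4}$.

The derivative $\partial_zg$ does not vanish identically. Otherwise $(1-z\sin^2\theta)g'(\theta)=1-z\sin\theta\cos\theta$ for all $z$ and $\theta$, which is impossible. We can thus choose a non-zero $\varphi\in C_c^\infty$ with $0\le\varphi\le\frac{\alpha^2}2(\partial_zg)^2$. Writing $P_t$ for the semigroup of $\CL_0$, set
\[
\bar\varphi=\frac1T\int_0^TP_t\varphi\,\dd t\;,\qquad k=\frac1T\int_0^T(T-t)P_t\varphi\,\dd t\;,\qquad\text{so that}\quad\CL_0k=\bar\varphi-\varphi\;.
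\]
By irreducibility and compactness, we can fix $T$ so that $\bar\varphi$ has a positive lower bound on $\{|z|\le M\}$. The function $k$ is smooth and bounded, and differentiating the flow gives $|\partial_zk|\le C\e^{C|z|}$.

For $\kappa\in(0,1)$, let $h=\e^{\kappa r}\big(1+\kappa g+\kappa^2(\frac12g^2+k)-\kappa^{5/2}W\big)$. Then
\[
\e^{-\kappa r}\CL_1h=\kappa^2\Big(\frac{\alpha^2}2(\partial_zg)^2-\varphi+\bar\varphi\Big)-\kappa^{5/2}\CL_0W+\kappa^3F\Big(\frac{g^2}2+k\Big)-\kappa^{7/2}FW\;.
\]
We fix $\kappa$ so small that the right-hand side is at least $c'(1+z^2)W$ with $c'>0$. The function $f=h-r-g$ satisfies $|\partial_zf|\le C(1+|z|)W$ for $r\le0$. Hence, for some $L>0$,
\[
\CL f\ge(c'\e^{\kappa r}-C\e^{2r})(1+z^2)W>0\qquad\text{on }\{r\le-L\}\;.
\]
Because of the term $-\kappa^{5/2}W$, the supremum $\ell$ of $f$ on $\{r=-L\}$ is finite. On the other hand, $f\to\infty$ as $r\to-\infty$ with $(\theta,z)$ fixed.

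Let $\phi$ be smooth and convex, with $\phi=0$ on $(-\infty,\ell+1]$ and $0<\phi'\le1$ elsewhere. Then $U=\phi(f)\mathbf 1_{r<-L}$ is smooth, $\CL U\ge0$ everywhere, and $\CL U>0$ on a non-empty open set. Along the stationary solution,
\[
U_t-U_0=\int_0^t(\CL U)_{t'}\,\dd t'+M_t\;,
\]
where the martingale $M_t$ satisfies $\E M_t^2=\alpha^2t\,\nu_\star((\partial_zU)^2)<\infty$. Both $(U_t-U_0)/t$ and $M_t/t$ tend to $0$ in probability. The ergodic theorem then gives $\nu_\star(\CL U)=0$, which contradicts the fact that $\nu_\star$ has full support.
\end{proof}

\section{A formula for the Lyapunov exponent}\label{sec:formula}

The aim of this section is the following representation.

\begin{theorem}\label{theo:formula}
For $m\in\R$, one has $\Lambda(m,s)=\lim_{\eps\downarrow0}\Lambda(m+i\eps,s)$ and
\begin{equation}\label{e:formula}
\Lambda=\E\Lambda^b\;,\qquad \Lambda^b=\frac1{2\sqrt\pi}\Re\int_0^{i\infty}T^{-3/2}\big(1-\e^{\Psi(T)-mT}\big)\,\dd T\;.
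\end{equation}
\end{theorem}

We first take $m$ complex, with $\eps=\Im m>0$. Since $\zeta$ grows at most linearly, the operator $\mathcal H=-\partial_t^2+s\zeta$ is almost surely in the limit point case at both ends. Let $\psi_\pm$ be the solutions of \eqref{e:osc} that are square integrable at $\pm\infty$, and set $w^\pm=\mp\dot\psi_\pm/\psi_\pm$. These stationary processes take values in the upper half-plane, depend continuously on $(m,s)$, and solve
\[
\dot w^-=V-(w^-)^2\;,\qquad \dot w^+=(w^+)^2-V\;.
\]
The variable $w_0^-$ is a function of the past of $\zeta$, and $w_0^+$ is the same function of its reversed future. Since $\zeta$ is a reversible Markov process, $w_0^-$ and $w_0^+$ are independent and identically distributed given $\zeta_0$. The kernel of $(\mathcal H+m)^{-1}$ at $(0,0)$ is $G=1/(w_0^-+w_0^+)$. The next lemma is a version of well-known identities from \cite{JM82,Kot84}.

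\begin{lemma}\label{lem:Weyl}
The variables $|w_0^\pm|$ and $1/\Im w_0^\pm$ have moments of all orders, locally uniformly in $(m,s)$. The function $\Omega=\E w_0^-$ satisfies $\Re\Omega=\Lambda$ and
\begin{equation}\label{e:deriv}
|\Omega-\sqrt m|\le\frac s{\Im\sqrt m}\;,\qquad \partial_m\Omega=\E G\;,\qquad (m\partial_m+s\partial_s)\Omega=\E(V_0G)\;.
\end{equation}
\end{lemma}

\begin{proof}
Normalise $\psi_-(0)=1$ and write $w=w_0^-$, so that $\Im w=\eps\int_{-\infty}^0|\psi_-|^2$. Let $\delta=\frac1{10}(1+\sup_{[-1,0]}|V|)^{-1/2}$. On $[-\delta,0]$, the function $\psi_-$ differs from $1+wt$ by at most $(1+\delta|w|)/100$. It follows that $\Im w\ge c\,\eps\delta(1+\delta|w|)^2$ for a universal $c>0$. This bounds $|w|$ and $1/\Im w$ by $C\eps^{-1}\delta^{-3}$, which has all moments.

By the ergodic theorem, $\Re\Omega$ is the exponential growth rate of $\psi_-$. It is non-negative because $\psi_-$ is square integrable at $-\infty$. The exponents of \eqref{e:osc} are $\pm\Lambda$, so $\Re\Omega=\Lambda$.

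If hats refer to a second pair of parameters $(\hat m,\hat s)$, then
\[
\frac{\dd}{\dd t}\log(w^-+\hat w^+)=\frac{V-\hat V}{w^-+\hat w^+}-w^-+\hat w^+\;,\qquad\text{so}\qquad
\Omega-\hat\Omega=\E\frac{V_0-\hat V_0}{w_0^-+\hat w_0^+}
\]
by stationarity. The choice $(\hat m,\hat s)=(m,0)$ gives the first claim in \eqref{e:deriv}. Letting $(\hat m,\hat s)\to(m,s)$ gives the other two.
\end{proof}

We also need to know where $\Psi$ takes its values. With $\hat\ell(\omega)=\int_0^1\e^{i\omega b_t}\dd t$, Fourier inversion gives
\begin{equation}\label{e:Psi}
\Psi(T)=\frac{a\gamma}\pi\int_\R\frac{T^{5/2}}{\gamma^2T+\omega^2}\,|\hat\ell(\omega)|^2\,\dd\omega\;,\qquad|\arg T|<\pi\;.
\end{equation}
If $\arg T=\phi\ge0$, the integrand has its argument in $[3\phi/2,5\phi/2]$. Hence $\Re\Psi\le0$ for $\pi/3\le|\arg T|\le\pi/2$. For $\tau>0$, the same observation and Lemma~\ref{lem:range} give
\begin{equation}\label{e:decay}
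|\arg(-\Psi(i\tau))|\le\frac\pi4\;,\qquad \Re\Psi(i\tau)\le-\frac{\Psi(\tau)}{\sqrt2}\le-\frac{\sqrt2\,a\tau^2}{2+\gamma\Delta\sqrt\tau}\;.
\end{equation}
We also have $|\Psi(T)|\le a|T|^2$, since $|q|\le1$ on the right half-plane.

\begin{proof}[Proof of Theorem~\ref{theo:formula}]
Let $\mathsf n$ be the density of states measure of $\mathcal H$. We use the standard formulae (see \cite[Ch.~VI]{CL90} or \cite{PF92})
\[
\E G=\int\frac{\mathsf n(\dd E)}{E+m}\;,\qquad
\int\e^{-TE}\,\mathsf n(\dd E)=\frac1{\sqrt{4\pi T}}\,\E\exp\Big(-sT\int_0^1\zeta_{\sqrt Tb_t}\,\dd t\Big)=\frac{\E\,\e^{\Psi(T)}}{\sqrt{4\pi T}}
\]
for $T>0$. Here $b$ and $\zeta$ are independent, and the last step is the Gaussian average over $\zeta$. The two outer expressions of the second identity are analytic on $\Re T>0$, so they agree there. For $\Im m>0$ and $\delta>0$, Fubini's theorem then gives
\[
\int\frac{\e^{-\delta(E+m)}}{E+m}\,\mathsf n(\dd E)=\int_\delta^{\delta-i\infty}\frac{\e^{-mT}\,\E\,\e^{\Psi(T)}}{\sqrt{4\pi T}}\,\dd T\;.
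\]
We may let $\delta\to0$ by dominated convergence. On the left, $\int(1+|E|)^{-1}\mathsf n(\dd E)<\infty$. On the right, $|\e^\Psi|$ is bounded uniformly in $\delta\le1$ by the preceding bounds. In view of \eqref{e:deriv}, it follows that $\Omega$ has the same derivative in $m$ as
\begin{equation}\label{e:Omega}
\frac1{2\sqrt\pi}\int_0^{-i\infty}\frac{1-\e^{-mT}\E\,\e^{\Psi(T)}}{T^{3/2}}\,\dd T
=\sqrt m+\frac1{2\sqrt\pi}\int_0^{-i\infty}\e^{-mT}\,\frac{1-\E\,\e^{\Psi(T)}}{T^{3/2}}\,\dd T\;.
\end{equation}
Both functions differ from $\sqrt m$ by $o(1)$ as $m\to i\infty$, so they coincide.

The expression \eqref{e:Omega} is continuous on $\Im m\ge0$, and $\Lambda(\bar m,s)=\Lambda(m,s)$. Hence $\Lambda$ agrees off the real axis with a continuous function on the plane. As in \cite{CS83}, $\Lambda$ is subharmonic in $m$: it is the decreasing limit of $2^{-n}\E\log\|M_{2^n}\|$, where $M_t$ is the fundamental matrix of \eqref{e:osc}. It is therefore the limit of its averages over small discs, and the agreement extends to the real axis. Complex conjugation gives \eqref{e:formula}.
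\end{proof}

\begin{corollary}\label{cor:limits}
The function $\Lambda$ is real analytic in $(m,s)\in\R\times(0,\infty)$. One has $\Lambda-\Re\sqrt m\to0$ as $s\to0$, and also as $|m|\to\infty$. For fixed $m$ and $\gamma$,
\[
\lambda_\alpha=\frac{\Gamma(3/4)}{2\gamma^{1/4}\sqrt\pi}\sqrt\alpha-1-\frac\gamma{16}+O(\alpha^{-1/2})\qquad\text{as }\alpha\to\infty\;.
\]
\end{corollary}

\begin{proof}
The two limits follow from \eqref{e:Omega}, by dominated convergence and by the Riemann--Lebesgue lemma. Treating the event $\Delta>\sqrt\tau$ separately in \eqref{e:decay}, we get $\E|\e^{\Psi(i\tau)}|\le C\e^{-c\tau}$, locally uniformly in $a>0$ and $\gamma\ge0$. By the first bound in \eqref{e:decay}, this persists under small complex perturbations of $a$. Analyticity follows.

Since $|q^{(j)}|\le\Delta^j$ on the right half-plane, \eqref{e:formula} also defines a smooth function of $(m,\gamma)\in\R\times[0,\infty)$. At $\gamma=0$ one has $\e^{\Psi(T)}=\E\,\e^{-sT\zeta_0}$, so $\Lambda(0,1,0)=\E\Re\sqrt{\zeta_0}=2^{-3/4}\pi^{-1/2}\Gamma(3/4)$. Moreover $\E q'(0)=-\frac2{\sqrt\pi}\int_0^1\sqrt{t(1-t)}\,\dd t=-\sqrt\pi/4$, whence
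\[
\partial_\gamma\Lambda(0,1,0)=-\frac{\E q'(0)}{4\sqrt\pi}\int_0^{i\infty}T\e^{T^2/2}\,\dd T=-\frac1{16}\;.
\]
It remains to expand $\Lambda(m,s,\gamma)=\sqrt s\,\Lambda(m/s,1,\gamma/\sqrt s)$.
\end{proof}

\section{Two monotonicity properties}\label{sec:mono}

The identities in this section use the reversibility of $\zeta$, but not its Gaussian law.

\begin{theorem}\label{theo:mono}
For $s>0$, the map $m\mapsto\Lambda(m,s)$ is strictly increasing on $\R$. For $m\le0$, the map $s\mapsto\Lambda(m,s)$ is strictly increasing on $(0,\infty)$.
\end{theorem}

\begin{proof}
We show that, whenever $\eps=\Im m>0$,
\begin{equation}\label{e:twoSigns}
\Re\,(m\partial_m+s\partial_s)\Omega\ge0\;,\qquad\Re\,\partial_m\Omega\ge0\;.
\end{equation}
By Theorem~\ref{theo:formula}, it then follows for real $m$ that $\Lambda(cm,cs)$ is non-decreasing in $c>0$ and that $\Lambda(m,s)$ is non-decreasing in $m$. For $m\le0$ and $c>1$, this gives $\Lambda(m,cs)\ge\Lambda(cm,cs)\ge\Lambda(m,s)$. Both maps in the statement are analytic and non-constant by Corollary~\ref{cor:limits}, so they are strictly increasing.

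\medskip\noindent\emph{Step 1: an equation for the characteristic function.}
For functions of $\zeta_0$, write $\scal{f_1,f_2}=\E(f_1f_2)$, without complex conjugation. Let $N=-\partial_\zeta^2+\zeta\partial_\zeta\ge0$, so that $-\gamma N$ generates $\zeta$. We write $V$ for multiplication by $m+s\zeta_0$. For $k\ge0$, set
\[
f(k)=\E\big(\e^{ikw_0^-}\,\big|\,\zeta_0\big)\;.
\]
By Lemma~\ref{lem:Weyl}, $f$ and its $k$-derivatives decay faster than any power of $k$ in every $L^p$ with $p<\infty$. We have $f(0)=1$ and $\scal{1,f'(0)}=i\Omega$.

For a polynomial $\varphi$, apply It\^o's formula to the stationary process $\varphi(\zeta_t)\e^{ikw_t^-}$ and take expectations. The result is $\gamma\scal{N\varphi,f}=ik\scal{\varphi,f''+Vf}$. Polynomials form a core for $N$, so $f(k)$ lies in the domain of $N$, and
\begin{equation}\label{e:f}
f''+Vf=-\frac{i\gamma}kNf\;.
\end{equation}
In particular, $Nf$ is smooth and rapidly decreasing in $L^2$ and vanishes at $k=0$. This justifies the integrations by parts below, where all integrals are over $k\in(0,\infty)$. Since $G=-i\int\e^{ik(w_0^-+w_0^+)}\dd k$, conditional independence turns \eqref{e:deriv} into
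\begin{equation}\label{e:derivf}
\partial_m\Omega=-i\int\scal{f,f}\;,\qquad(m\partial_m+s\partial_s)\Omega=-i\int\scal{f,Vf}\;.
\end{equation}

\medskip\noindent\emph{Step 2: the first inequality.}
Set $D=\gamma N/k+\eps$. We pair \eqref{e:f} with $2kf'$, with $f$, and with $\bar f$, taking the imaginary part in the last case. This gives
\begin{gather*}
\int\big(\scal{f',f'}+\scal{f,Vf}\big)=0\;,\qquad
\int\big(\scal{f,Vf}-\scal{f',f'}\big)=i\Omega-i\gamma\int\frac{\scal{f,Nf}}k\;,\\
\Re\Omega=\int\scal{\bar f,Df}\;.
\end{gather*}
Adding the first two identities and using \eqref{e:derivf}, we obtain
\[
2\Re\,(m\partial_m+s\partial_s)\Omega=\int\scal{\bar f,Df}-\gamma\Re\int\frac{\scal{f,Nf}}k\ge0\;,
\]
because $|\scal{f,Nf}|\le\scal{\bar f,Nf}$.

\medskip\noindent\emph{Step 3: the second inequality.}
Write $f=g+ih$ with $g,h$ real, and $U=\Re V$. Then $h(0)=0$, and \eqref{e:f} reads
\[
g''+Ug=Dh\;,\qquad h''+Uh=-Dg\;.
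\]
Set $A(k)=\int_0^kl\,h(l)\,\dd l$ and $B(k)=\int_k^\infty g(l)\,\dd l$. We pair the first equation with $A$ and the second with $kB$, and subtract. The potential drops out, since $\int\scal{A,Ug}=\int\scal{kh,UB}$. What remains on the left is
\[
\int\big(\scal{A,g''}-\scal{kB,h''}\big)=\int\big(\scal{g,h}-k\scal{g,h}'\big)=2\int\scal{g,h}=\Re\,\partial_m\Omega\;.
\]
On the right we substitute $h=A'/k$ and $g=-B'$, and integrate by parts once more:
\[
\Re\,\partial_m\Omega=\int\Big(\frac{\gamma\scal{A,NA}}{k^3}+\frac{\eps\scal{A,A}}{2k^2}+\frac\eps2\scal{B,B}\Big)+\frac\gamma2\scal{B(0),NB(0)}\;.
\]
Every term is non-negative, which completes the proof of \eqref{e:twoSigns}.
\end{proof}

\section{Behaviour of the exponent for positive \texorpdfstring{$m$}{m}}\label{sec:cross}

For $m>0$, weak noise pushes the exponent below its deterministic value $\sqrt m$. We show that once it is back at that value, it can only increase.

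\begin{theorem}\label{theo:cross}
Let $m>0$. Then $\Lambda>\sqrt{m/3}$ for all $s>0$, and $\Lambda<\sqrt m$ for all sufficiently small $s>0$. Moreover, $\partial_s\Lambda>0$ at every $s>0$ for which $\Lambda\ge\sqrt m$.
\end{theorem}

By the scaling \eqref{e:lambda}, it suffices to treat $m=1$ and arbitrary $\gamma>0$, and we take $m=1$ from now on. Set
\[
\partial=a\partial_a\;,\qquad a_1=1+\tfrac{10}{11}\gamma\;.
\]
The theorem follows at once from the next two propositions.

\begin{proposition}\label{prop:weak}
One has $\Lambda>1/\sqrt3$ for all $a>0$, and $\Lambda<1$ for $0<a\le a_1$.
\end{proposition}

\begin{proposition}\label{prop:strong}
For $a\ge a_1$ and $K=1+\log(a/a_1)$, one has $K\,\partial\Lambda>\Lambda-1$.
\end{proposition}

\subsection{Steepest descent for a fixed bridge}

Fix a realisation of $b$. By \eqref{e:Psi}, we have $\Psi(T)=T^{3/2}S(1/T)$, where
\[
S(z)=\frac{a\gamma}\pi\int_\R\frac{|\hat\ell(\omega)|^2}{\gamma^2+z\omega^2}\,\dd\omega=\int_{(0,\infty)}\frac{\varpi(\dd t)}{z+t}
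\]
for a positive measure $\varpi$ proportional to $a$. The local time of $b$ is square integrable, so $0<S(0)<\infty$. For $x>0$, set
\[
\eta(x)=ax^2q(\gamma x)=xS(x^{-2})\;.
\]
The function $\eta(x)/x$ is increasing and $\eta(x)/x^2$ is decreasing. There is thus a unique $x_0$ with $\eta(x_0)=1$. Writing $p_0=1/x_0$, we have
\begin{equation}\label{e:shape}
(p_0x)^2\le\eta(x)\le p_0x\quad(x\le x_0)\;,\qquad p_0x\le\eta(x)\quad(x\ge x_0)\;.
\end{equation}
With $T=p^{-2}$, the equation $T-\Psi(T)=u$ for the path of steepest descent in \eqref{e:formula} becomes
\begin{equation}\label{e:roots}
up^3-p+S(p^2)=0\;,\qquad\Re p>0\;.
\end{equation}

\begin{lemma}\label{lem:roots}
For $u>0$, equation \eqref{e:roots} has exactly two solutions counted with multiplicity, and they satisfy $|\arg p|<\pi/3$. Their sum $\Sigma_u$ is a convex function of $\log a$, and $\Sigma_u\le u^{-1/2}+p_0$.
\end{lemma}

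\begin{proof}
If $p$ is a solution with $\Im p>0$, then $\Im S(p^2)\le0$, so
\begin{equation}\label{e:sector}
u\Im p^3\ge\Im p>0\;.
\end{equation}
This gives the bound on $\arg p$. It also shows that $p_0$ is the only solution for $u=0$, and we set $\Sigma_0=p_0$.

Suppose first that $\varpi$ consists of finitely many atoms $t_j>0$, and let $u\ge0$. Consider the polynomial $(up^3-p+S(p^2))\prod_j(p^2+t_j)$. On the imaginary axis its odd part is imaginary and its even part is real. The odd part vanishes there only at $0$ and $\pm i\sqrt{t_j}$, where the even part does not. Hence the polynomial has no imaginary zero, and its number of zeros in the right half-plane is unchanged when $\varpi$ is multiplied by a positive constant.

If this constant is small, the zeros are close to $0$, to $\pm i\sqrt{t_j}$ and, when $u>0$, to $\pm u^{-1/2}$. The zero near $0$ is $p\approx S(0)>0$. The zero near $i\sqrt{t_j}$ is displaced to first order by $-\varpi(\{t_j\})/(2t_j(1+ut_j))$, so it lies in the left half-plane, as does its conjugate. This gives the number of solutions.

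The rational function $\Phi(p)=1+S(p^2)/(up^3-p)$ is $1+O(p^{-3})$ at infinity, and its zeros and its poles both sum to $0$. For any complex $c$,
\[
\int_{-L}^L\log|iy-c|\,\dd y=2L\log L-2L+\pi|\Re c|+o(1)\qquad\text{as }L\to\infty\;.
\]
Summing over the zeros and poles of $\Phi$, we obtain the following instance of Carleman's formula:
\[
\Sigma_u-u^{-1/2}=\frac1{2\pi}\int_\R\log|\Phi(iy)|\,\dd y=\frac1{2\pi}\int_0^\infty\log\Big(1+\frac{S(-y^2)^2}{y^2(1+uy^2)^2}\Big)\,\dd y\;,
\]
where the term $u^{-1/2}$ is omitted when $u=0$. The last integrand is convex in $\log a$ and decreasing in $u$, which proves the lemma in this case.

In general, choose finitely supported measures whose transforms $S_n$ converge to $S$ locally uniformly off $(-\infty,0]$. For $|\arg p|\le\pi/3$, one has $\frac12S_n(|p|^2)\le|S_n(p^2)|\le2S_n(|p|^2)$. For fixed $u$, the solutions of \eqref{e:roots} with $S_n$ in place of $S$ therefore stay in a compact subset of the right half-plane. All the claims pass to the limit by Hurwitz's theorem.
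\end{proof}

Let $p(u)$ be the larger solution of \eqref{e:roots} if both are real, and the solution in the lower half-plane otherwise.

\begin{lemma}\label{lem:split}
One has
\begin{equation}\label{e:descent}
\Lambda^b=\frac1{\sqrt\pi}\int_0^\infty\e^{-u}\Re p(u)\,\dd u=\Lambda_1+\Lambda_2\;,
\end{equation}
where
\[
\Lambda_1=\frac1{2\sqrt\pi}\int_0^\infty\e^{-u}\,\Sigma_u\,\dd u\;,\qquad
\Lambda_2=\frac1{2\sqrt\pi}\int_0^{x_0}\frac{1-\e^{-x^2(1-\eta(x))}}{x^2}\,\dd x\;.
\]
\end{lemma}

\begin{proof}
Real solutions $p=1/x$ of \eqref{e:roots} correspond to $x^2(1-\eta(x))=u$. The left-hand side vanishes at $0$ and at $x_0$, is positive in between, and is negative beyond $x_0$. Call its maximum $u_c$. By Lemma~\ref{lem:roots}, there are two simple real solutions $1/x_1>1/x_2$ for $u<u_c$, and a pair of non-real conjugate solutions for $u>u_c$.

The curve $T(u)=p(u)^{-2}$ is therefore continuous, and analytic except for a square root singularity at $u_c$. It starts at $0$ and stays in the sector $0\le\arg T<2\pi/3$. In this sector, $\Psi(T)\sim S(0)T^{3/2}$ uniformly as $|T|\to\infty$. Since $T-\Psi(T)=u$ on the curve, we get $|T(u)|\to\infty$ and $\arg T(u)\to2\pi/3$. On the circular arcs joining the imaginary axis to $T(u)$, the real part of $\Psi(T)-T$ tends to $-\infty$.

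We may thus move the contour in \eqref{e:formula} to this curve. Since $T^{-3/2}\dd T=-2\,\dd p$, this gives
\[
\Lambda^b=-\frac1{\sqrt\pi}\Re\int_0^\infty(1-\e^{-u})\,\dd p(u)\;.
\]
An integration by parts yields the first identity in \eqref{e:descent}. The boundary terms vanish because $p(u)\sim u^{-1/2}$ as $u\to0$ and $p(u)\to0$ as $u\to\infty$.

For the second identity, note that $2\Re p(u)-\Sigma_u$ vanishes for $u\ge u_c$ and equals $\int_{x_1}^{x_2}x^{-2}\dd x$ for $u<u_c$. Since $x_1<x<x_2$ exactly when $u<x^2(1-\eta(x))$, Fubini's theorem produces $\Lambda_2$.
\end{proof}

\subsection{Averaging over the bridge}

From now on, $u$ is a random variable with density $\e^{-u}/\sqrt{\pi u}$, independent of $b$. For $l>0$, we set
\begin{equation}\label{e:y}
y_l=\sqrt u\,S\Big(\frac{l^2}{4u}\Big)=\frac l2\,\eta\Big(\frac{2\sqrt u}l\Big)\;.
\end{equation}
Lemma~\ref{lem:moments} in the appendix states that
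\begin{equation}\label{e:moments}
\E y_l=\frac a{\gamma+l}\;,\qquad\E y_l^2\le\frac{a^2(5\gamma+9l)}{3(\gamma+l)^3}\;.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
Set $P=\sqrt u\,p(u)$ and $R=\Re P$, so that $\Lambda=\E R$ by \eqref{e:descent}. Equation \eqref{e:roots} becomes
\[
P-P^3=S_u(P^2)\;,\qquad S_u(z)=\sqrt u\,S(z/u)\;,
\]
and $S_u$ is again the Stieltjes transform of a positive measure on $(0,\infty)$.

If $P$ is not real, \eqref{e:sector} gives $3R^2\ge1+(\Im P)^2>1$. If $P$ is real, it is the larger of two zeros of $P-P^3-S_u(P^2)$. This function has a positive derivative on $(0,1/\sqrt3]$, so again $R>1/\sqrt3$. This proves the lower bound.

For the upper bound, let $y=y_{3/2}=S_u(9/16)$. We claim that
\begin{equation}\label{e:pointwise}
R-1\le\tfrac1{20}\,y(y-2)\;.
\end{equation}
The right-hand side is at least $-\frac1{20}$, and also at least $\frac1{10}(y-2)$. If $P$ is not real, the claim is therefore trivial for $R\le\frac{19}{20}$, and it follows from Lemma~\ref{lem:poly} for $R\ge\frac{19}{20}$. If $P$ is real, then $P<1$. Since $S_u(z)$ decreases and $zS_u(z)$ increases,
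\[
2(1-P)\ge1-P^2=S_u(P^2)/P\ge S_u(1)\ge\tfrac9{16}\,y\;.
\]
Hence $R-1\le-\frac1{10}y$, which implies \eqref{e:pointwise}.

By \eqref{e:pointwise} and \eqref{e:moments}, we have $\Lambda<1$ as soon as $a(5\gamma+\frac{27}2)<6(\gamma+\frac32)^2$. This holds for all $a\le a_1$, because
\[
\big(1+\tfrac{10}{11}\gamma\big)\big(5\gamma+\tfrac{27}2\big)=\tfrac{27}2+\tfrac{190}{11}\gamma+\tfrac{50}{11}\gamma^2<\tfrac{27}2+18\gamma+6\gamma^2\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strong}]
We now display the dependence on $a$. By \eqref{e:decay}, $\Lambda^b$ is differentiable in $a$, and $\partial\Lambda=\E\,\partial\Lambda^b$. The function $\Lambda_2$ is differentiable as well, and hence so is $\Lambda_1$. By Lemma~\ref{lem:roots}, $\Lambda_1$ is convex in $\log a$, so it lies above its tangent lines. Since $\e^{-K}a=a_1/\e$, we get
\[
\Lambda_1(a)-K\partial\Lambda_1(a)\le\Lambda_1(a_1/\e)\le\frac12+\frac{p_0(a_1/\e)}{2\sqrt\pi}\;.
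\]

The integrand defining $\Lambda_2$ vanishes at $x_0$, so $2\sqrt\pi\,\partial\Lambda_2=-\int_0^{x_0}\eta\,\e^{-x^2(1-\eta)}\dd x$. Using $1-\e^{-t}\le t$, then $K\ge1$ and \eqref{e:shape}, we find
\[
2\sqrt\pi\big(\Lambda_2(a)-K\partial\Lambda_2(a)\big)\le\int_0^{x_0(a)}\big(1+(K-1)\eta\big)\,\dd x\le\frac{K+1}2\,x_0(a)\;.
\]
As $q$ is decreasing, $x_0(a)\le(a_1/a)^{1/2}x_0(a_1)=\e^{-(K-1)/2}x_0(a_1)$. The last expression in the display is therefore at most $x_0(a_1)$. Altogether,
\begin{equation}\label{e:tangent}
\Lambda-K\partial\Lambda\le\frac12+\frac{\E p_0(a_1/\e)+\E x_0(a_1)}{2\sqrt\pi}\;.
\end{equation}

Lemma~\ref{lem:range} shows that $x_0=x_0(a_1)$ satisfies $a_1x_0^2\le1+\gamma\Delta x_0/2$. Its $L^2$ norm $X$ is thus finite. Since $\|\Delta\|_{L^2}/2=\pi/\sqrt{12}<\frac{10}{11}$, it satisfies
\[
\big(1+\tfrac{10}{11}\gamma\big)X^2\le1+\tfrac{10}{11}\gamma X\;.
\]
Hence $\E x_0(a_1)\le X\le1$.

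Next, \eqref{e:shape} and \eqref{e:y} give $y_l\ge\frac l2\big(t-t(1-t)_+\big)$ with $t=2p_0\sqrt u/l$. We take expectations, using $\E\sqrt u=1/\sqrt\pi$, Lemma~\ref{lem:bump} and \eqref{e:moments}. This yields
\[
\E p_0(a)\le\frac{\sqrt\pi\,a}{\gamma+l}+0.16\,l\qquad\text{for all }a,l>0\;.
\]
For $l=\frac{11}{10}$, we have $a_1/(\gamma+l)=\frac{10}{11}$ for every $\gamma$. The numerator in \eqref{e:tangent} is therefore at most
\[
\frac{10\sqrt\pi}{11\e}+0.176+1<1.769<1.772<\sqrt\pi\;,
\]
and so $\Lambda-K\partial\Lambda<1$.
\end{proof}

\appendix
\section{Useful bounds}

\begin{lemma}\label{lem:range}
For $x>0$, one has $q(x)\ge2/(2+x\Delta)$.
\end{lemma}

\begin{proof}
The kernel $\e^{-x|y-y'|}$ is positive definite, and $q(x)$ is the energy of the occupation measure of $b$ for this kernel. On the interval $[\min b,\max b]$, consider the measure with density $x$ and with unit atoms at both endpoints. Its potential equals $2$ throughout the interval, so its energy is $2(2+x\Delta)$. The Cauchy--Schwarz inequality gives $4\le2(2+x\Delta)\,q(x)$.
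\end{proof}

\begin{lemma}\label{lem:moments}
The variables $y_l$ defined in \eqref{e:y} satisfy \eqref{e:moments}.
\end{lemma}

\begin{proof}
Let $\Phi$ be a bounded, symmetric and translation invariant function on $\R^n$, and let $b^T_t=\sqrt Tb_{t/T}$. The increments of the bridge are invariant under cyclic time shifts, so we may fix one of $n$ times at $0$ and order the others. Kac's moment formula then gives
\[
\int_0^\infty\frac{\e^{-l^2T/4}}{T\sqrt{4\pi T}}\,\E\int_{[0,T]^n}\Phi(b^T_{t_1},\dots,b^T_{t_n})\,\dd t\,\dd T
=\frac{(n-1)!}{l^n}\int\Phi(x)\,\e^{-\frac l2\sum_{i=1}^n|x_{i+1}-x_i|}\,\dd x_2\cdots\dd x_n\;,
\]
where $x_1=x_{n+1}=0$. For $n=2$ and $\Phi=\e^{-\gamma|x_1-x_2|}$, this reads
\[
\frac1{2\sqrt\pi}\int_0^\infty T^{1/2}\e^{-l^2T/4}\,\E q(\gamma\sqrt T)\,\dd T=\frac2{l^2(l+\gamma)}\;.
\]
The substitution $u=l^2T/4$ turns $y_l$ into $\frac12alTq(\gamma\sqrt T)$, and the first claim follows.

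For $n=4$, let $\Phi$ be the symmetrisation of $\e^{-\gamma|x_1-x_2|-\gamma|x_3-x_4|}$. If the four points have consecutive gaps $d_1,d_2,d_3$, then $\Phi=\frac13\e^{-\gamma(d_1+d_3)}(1+2\e^{-2\gamma d_2})$. Among the $24$ orderings, the closed tour has length $2(d_1+d_2+d_3)$ in $16$ cases and length $2(d_1+2d_2+d_3)$ in $8$ cases. Hence
\[
\frac1{2\sqrt\pi}\int_0^\infty T^{5/2}\e^{-l^2T/4}\,\E q(\gamma\sqrt T)^2\,\dd T=\frac8{l^4(l+\gamma)^2}\Big(\frac5l+\frac8{l+2\gamma}+\frac2{l+\gamma}\Big)\;.
\]
Integrating in $l^2/4$ removes one power of $T$, and we obtain
\[
\E y_l^2=a^2l^3\int_l^\infty\frac1{k^3(k+\gamma)^2}\Big(\frac5k+\frac8{k+2\gamma}+\frac2{k+\gamma}\Big)\,\dd k\;.
\]
Since $8/(k+2\gamma)\le4/(k+\gamma)+4k/(k+\gamma)^2$, the integrand is at most
\[
-\frac{\dd}{\dd k}\Big(\frac5{3k^3(k+\gamma)^2}+\frac4{3k^2(k+\gamma)^3}\Big)\;.
\]
This gives the second claim.
\end{proof}

\begin{lemma}\label{lem:bump}
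If $u$ has density $\e^{-u}/\sqrt{\pi u}$, then $\E\big(c\sqrt u\,(1-c\sqrt u)_+\big)\le0.32/\sqrt\pi$ for all $c>0$.
\end{lemma}

\begin{proof}
The expectation equals $\frac2{\sqrt\pi}\int_0^{1/c}(cx-c^2x^2)\e^{-x^2}\dd x$, which tends to $0$ as $c\to0$ and as $c\to\infty$. At its maximum, $\int_0^{1/c}(cx-2c^2x^2)\e^{-x^2}\dd x=0$. Its maximal value is therefore $(1-\e^{-X^2})/(2\sqrt\pi X)$ with $X=1/c$.

The function $(1-\e^{-X^2})/X$ is largest at the positive solution of $\e^{X^2}=1+2X^2$, where it equals $2X/(1+2X^2)$. Since $\e^{5/4}<7/2$, this solution satisfies $X^2>5/4$. The value there is thus less than $2\sqrt5/7<0.64$.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $S(z)=\int_{(0,\infty)}(z+t)^{-1}\varpi(\dd t)$ for a non-zero positive measure $\varpi$. Let $P$ be a non-real solution of $P-P^3=S(P^2)$ with $R=\Re P\ge\frac{19}{20}$. Then $S(9/16)\ge10R-8$.
\end{lemma}

\begin{proof}
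Write $z_0=9/16$, $y=S(z_0)$, $v=2R-1$, $\delta=|1-P|^2$ and $Y=10R-8=5v-3$. The Cauchy--Schwarz inequality gives
\[
|S(P^2)|^2\le y\int\frac{z_0+t}{|P^2+t|^2}\,\varpi(\dd t)=y\,\frac{\Im\big((P^2-z_0)S(P^2)\big)}{\Im P^2}=\frac{yD}{v+1}\;,
\]
where
\[
D=\frac{\Im\big((P^2-z_0)(P-P^3)\big)}{\Im P}=-\delta^2+(3v^2+4v+2-z_0)\,\delta-v(v+1)(v^2-z_0)\;.
\]
In particular $D>0$. On the other hand,
\[
|S(P^2)|^2=|P-P^3|^2=(v+\delta)\,\delta\,(\delta+2v+2)\ge2v(v+1)\,\delta+(3v+2)\,\delta^2\;.
\]
It follows that $(y-Y)D\ge A\delta^2-B\delta+C$, where, with $v=1+t$ and $t\ge-\frac1{10}$,
\begin{align*}
A&=(v+1)(3v+2)+Y=12+16t+3t^2\;,\\
B&=Y(3v^2+4v+2-z_0)-2v(v+1)^2=\tfrac{71}8+\tfrac{739}{16}t+46t^2+13t^3\;,\\
C&=Yv(v+1)(v^2-z_0)=\tfrac74+15t+\tfrac{695}{16}t^2+\tfrac{835}{16}t^3+27t^4+5t^5\;.
\end{align*}
We have $A>0$ and
\[
4AC-B^2=\tfrac{335}{64}+\tfrac{779}{64}t+\tfrac{29751}{256}t^2+985t^3+\tfrac{14723}8t^4+\tfrac{5593}4t^5+475t^6+60t^7\;.
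\]
This is positive for $t\ge0$. For $-\frac1{10}\le t\le0$, the odd terms add up to at least $-2.3$, while the constant term exceeds $5$. The quadratic in $\delta$ is therefore positive, and $y\ge Y$.
\end{proof}

\begin{thebibliography}{CZH21}

\bibitem[Bax91]{Bax91} P.~H. Baxendale. Statistical equilibrium and two-point motion for a stochastic flow of diffeomorphisms. In \emph{Spatial Stochastic Processes}, Birkh\"auser, 1991, 189--218.

\bibitem[BHT26]{BHT26} M.~Bena\"im, L.~Hahn and O.~Tough. Stochastic extinction: convergence in distribution. arXiv:2611.34034.

\bibitem[CL90]{CL90} R.~Carmona and J.~Lacroix. \emph{Spectral Theory of Random Schr\"odinger Operators}. Birkh\"auser, 1990.

\bibitem[CS83]{CS83} W.~Craig and B.~Simon. Subharmonicity of the Lyaponov index. \emph{Duke Math. J.} \textbf{50} (1983), 551--560.

\bibitem[CZH21]{CZH21} M.~Coti Zelati and M.~Hairer. A noise-induced transition in the Lorenz system. \emph{Comm. Math. Phys.} \textbf{383} (2021), 2243--2274. Numbering refers to arXiv:2004.12815.

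\bibitem[Fel51]{Fel51} W.~Feller. The asymptotic distribution of the range of sums of independent random variables. \emph{Ann. Math. Statist.} \textbf{22} (1951), 427--432.

\bibitem[FL60]{FL60} H.~L. Frisch and S.~P. Lloyd. Electron levels in a one-dimensional random lattice. \emph{Phys. Rev.} \textbf{120} (1960), 1175--1189.

\bibitem[FS24]{FS24} J.~F\"oldes and D.~Stacy. Stochastic extinction, an average Lyapunov function approach. arXiv:2407.19606.

\bibitem[Hal65]{Hal65} B.~I. Halperin. Green's functions for a particle in a one-dimensional random potential. \emph{Phys. Rev.} \textbf{139} (1965), A104--A117.

\bibitem[HS26]{HS26} M.~Hairer and D.~Stacy. Asymptotics of Lyapunov exponents and phase transitions for fluids with degenerate forcing. arXiv:2607.05097.

\bibitem[JM82]{JM82} R.~Johnson and J.~Moser. The rotation number for almost periodic potentials. \emph{Comm. Math. Phys.} \textbf{84} (1982), 403--438.

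\bibitem[Kot84]{Kot84} S.~Kotani. Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators. In \emph{Stochastic Analysis (Katata/Kyoto, 1982)}, North-Holland, 1984, 225--247.

\bibitem[Lor63]{Lor63} E.~N. Lorenz. Deterministic nonperiodic flow. \emph{J. Atmospheric Sci.} \textbf{20} (1963), 130--141.

\bibitem[LS25]{LS25} X.~Liu and X.~Sun. Synchronization by degenerate noise. arXiv:2512.18278.

\bibitem[MM04]{MM04} K.~Mallick and P.~Marcq. Noise-induced reentrant transition of the stochastic Duffing oscillator. \emph{Eur. Phys. J. B} \textbf{38} (2004), 99--102.

\bibitem[MP06]{MP06} K.~Mallick and P.-E. Peyneau. Phase diagram of the random frequency oscillator: the case of Ornstein--Uhlenbeck noise. arXiv:cond-mat/0608049.

\bibitem[NS20]{NS20} D.~H. Nguyen and E.~Strickler. A method to deal with the critical case in stochastic population dynamics. arXiv:2001.00895.

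\bibitem[PF92]{PF92} L.~Pastur and A.~Figotin. \emph{Spectra of Random and Almost-Periodic Operators}. Springer, 1992.

\end{thebibliography}

\end{document}
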